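\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Map}{Map}

\title{\large\bf A SHORT PROOF THAT COMPACT STEIN SURFACES\\
ARE BRANCHED COVERS OF $B^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Loi and Piergallini which describes compact Stein
surfaces as branched covers of $B^4$ and as positive allowable Lefschetz fibrations. The
passage from Legendrian handles to vanishing cycles is reduced to the repetition of one
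local move, with no framing computation and no separate case for 1-handles.
\end{abstract}

\section*{Introduction}

Loi and Piergallini \cite{LP} showed that four classes of oriented 4-manifolds coincide:
compact Stein surfaces, analytic branched covers of $B^4$, covers of $B^2\times B^2$
branched over positive braided surfaces, and positive allowable Lefschetz fibrations over
$B^2$ with bounded fiber. The hard part is to start from the Legendrian handle
decomposition of a Stein surface (cf.\ \cite{E}, \cite{G}) and to reach one of the other
descriptions. They did so by building a ribbon branch surface and then braiding it.

Several other constructions of the Lefschetz fibration are now known. Akbulut and Ozbagci
\cite{AO} place the Legendrian link on the fiber surface of a torus knot, and
Plamenevskaya \cite{P} makes this compatible with the contact structure. Akbulut and
Arikan \cite{AA} divide the front into rectangles and plumb a Hopf band for each of them.
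Tanaka \cite{T1}, \cite{T2} lifts the vertical segments of a grid diagram over bands and
identifies the total space by Kirby calculus. Each of these proofs builds a fiber around a
planar diagram, recognizes the resulting fibration, compares two framings, and then adapts
the construction to 1-handles. The proof of Giroux and Pardon \cite{GP} works in all
dimensions, but rests on Donaldson's quantitative transversality.

Here we never draw the fiber. We consider links in the boundary of $F\times B^2$, for an
arbitrary surface $F$, which are level except where they run along $\Bd F$, and which go
down there in the positive direction of $\Bd F$. We call them {\sl staircases}. A Legendrian
link in standard form, 1-handles included, becomes a staircase with the same framing as
soon as its front is drawn as a step function. On the other hand, one stabilization and one
Dehn twist remove the top step of any staircase and leave another staircase. When only
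closed steps remain, they are the vanishing cycles.

The closest earlier argument is Tanaka's, which also trades arcs of the link for the cores
of stabilizing bands. Staircases are a framed variant of the arc presentations of Cromwell
\cite{C}, which Hayden \cite{Ha} extended to Legendrian graphs in open books. What we add
is the induction on staircases (proposition \ref{stair}) and the way they are read off
from a front. The other implications follow known ideas, and we prove them in the form we
need. The 3-fold covering of proposition \ref{three} goes back to Hilden \cite{Hi} and to
Birman and Wajnryb \cite{BW}. The use of Mergelyan's theorem to prove Rudolph's theorem
\cite{R1} appears in J\"oricke \cite{J}. The arguments for proposition \ref{cover}, for the
implication (b) $\Rightarrow$ (a) and for section \ref{fil} are essentially those of
\cite{LP}.

Apart from the standard descriptions of fibrations and braided surfaces by their
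monodromy, the proof of the main theorem quotes four results: the existence of Legendrian
handle decompositions, Humphries' generators of the mapping class group, Mergelyan's
theorem, and the fact that a finite cover of a Stein space is Stein.

\medskip
Section \ref{fib} deals with staircases, braided surfaces and coverings. In section
\ref{stein} we prove the main theorem (theorem \ref{main}), and in section \ref{fil} we
deduce the fillability criterion of \cite{LP} (theorem \ref{open}).

\section{Lefschetz fibrations}\label{fib}

Manifolds are smooth and oriented, corners are rounded, and $\cong$ stands for an
orientation preserving diffeomorphism. The letter $F$ denotes a compact connected surface
with non-empty boundary. The positive direction of $\Bd F$ is the one that keeps $F$ on the
left, and $\tau_c$ is the right-handed Dehn twist along a curve $c$.

A {\sl positive Lefschetz fibration} $f:X\to B^2$ with regular fiber $F$ is an $F$-bundle
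away from finitely many interior values. Over each of them it has one critical point, in
$\Int X$, where $f=z_1^2+z_2^2$ in complex coordinates compatible with the orientations.
It is {\sl allowable} if its vanishing cycles are non-trivial in $H_1(F)$.

Identify $\R$ with an open arc of $\Bd B^2$, run counterclockwise, so that
$F\times\R\subset\Bd(F\times B^2)$. We call $F\times\{t\}$ the {\sl level} at {\sl height}
$t$. A link $K\subset F\times\R$ which is nowhere tangent to $\partial_t$ is framed by
$\partial_t$. This {\sl vertical framing} is preserved by isotopies through such links, and
for a curve in a level it is the framing given by the level. Let $X(F,K)$ be the result of
attaching 2-handles to $F\times B^2$ along $K$, with framing one less than the vertical one.
We use two standard facts (see \cite{K} or \cite[\S 8.2]{GS}).

\begin{enumerate}
\item[(L1)] A manifold carries a positive Lefschetz fibration over $B^2$ with fiber $F$ and
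ordered vanishing cycles $\gamma_1,\dots,\gamma_m$ iff it is diffeomorphic to
$X(F,\bigcup_i\gamma_i\times\{t_i\})$, with $t_1<\dots<t_m$.
\item[(L2)] Such a handle, attached along $c\times\{t\}$, changes the boundary by cutting
it along $F\times\{t\}$ and regluing with the monodromy $\tau_c$. Thus an arc in a level
just above $c$ can be lowered, through levels, to one just below $c$, where it arrives as
its image under $\tau_c^{-1}$.
\end{enumerate}

\begin{lemma}\label{stab}
Let $F'=F\cup h$, where $h$ is a band attached away from the projection of $K$ to $F$. Let
$c\subset\Int F'$ be a simple closed curve which runs once over $h$, and suppose that
$c\times\{t\}$ misses $K$. Then $X(F',K\cup c\times\{t\})\cong X(F,K)$.
\end{lemma}

\begin{proof}
The first manifold is obtained from the second by adding the 1-handle $h\times B^2$ and a
2-handle which runs once over it. These two handles cancel.
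\end{proof}

This is the usual {\sl stabilization}. Notice that a curve running once over $h$ is
non-trivial in $H_1(F')$, and that $H_1(F)$ injects into $H_1(F')$.

\medskip
We call a link $K\subset F\times\R$ a {\sl staircase} if it is a finite union of {\sl steps}
and {\sl ramps} as follows:

\begin{enumerate}
\item[(i)] a step is a properly embedded arc, or a homologically non-trivial interior
simple closed curve, in a level; different steps have different heights;
\item[(ii)] a ramp is an arc in $\Bd F\times\R$ joining the ends of two steps; it is the
graph of a function on an interval of $\Bd F$ which strictly decreases in the positive
direction; the intervals of different ramps are disjoint.
\end{enumerate}

\noindent
The projections of different steps to $F$ may cross in any way.

\begin{proposition}\label{stair}
If $K\subset F\times\R$ is a staircase, then $X(F,K)$ is a positive allowable Lefschetz
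fibration over $B^2$ with bounded fiber.
\end{proposition}

\begin{proof}
We argue by induction on the number of ramps. If there are none, all the steps are closed
and (L1) applies.

Otherwise, let $a\times\{t\}$ be the highest of the steps which are arcs. Both of its ramps
go down from it. Give a thin strip around $a$ oriented coordinates
$(x,y)\in[-3,3]\times[-1,1]$, so that $a=\{0\}\times[-1,1]$ and the sides $y=\pm1$ lie in
$\Bd F$. By (ii), the ramp at $(0,-1)$ leaves towards $x>0$ and the ramp at $(0,1)$ leaves
towards $x<0$. So, if the strip is thin enough, the intervals
$$J_-=[-3,0)\times\{-1\}\qquad\text{and}\qquad J_+=(0,3]\times\{1\}$$
miss the projection of $K$. Form $F'$ by attaching a band $h$ along $[-3,-1]\times\{-1\}$
and $[1,3]\times\{1\}$. Let $c$ be the union of the core of $h$ with the segment from
$(-2,-1)$ to $(2,1)$, and add $c$ as a new step, slightly below $a$. By lemma \ref{stab},
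the 4-manifold does not change.

Now lower $a$, with the upper ends of its ramps, to just below $c$. By (L2) it becomes
$\tau_c^{-1}(a)$. The curve $c$ crosses $a$ only at the origin. Hence $\tau_c^{-1}(a)$ goes
from $(0,-1)$ towards the origin, turns left and follows $c$ back to $h$, runs over $h$,
follows $c$ to the origin again, and ends at $(0,1)$. Pulling its two hairpins tight, we
isotope it in its level to an arc $e$ which runs from $(0,-1)$ alongside $J_-$, then over
$h$, then alongside $J_+$ to $(0,1)$. Since $e$ meets $F$ only in an arbitrarily thin
neighborhood of $J_-\cup J_+$, it misses the projections of all the other steps of $K$.

Therefore nothing lies underneath $e$ or its two ramps, and we can go on lowering them
without changing their projection. Let $b$ and $b'$ be the steps at the lower ends of these
ramps, at heights $s\geq s'$, and lower $e$ to the height $s$. The ramp leading to $b$
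becomes level. Pushed slightly into $\Int F'$, it joins $e$ and $b$ into a single step. If
$b\neq b'$, this step is an arc, and the other ramp still goes down from it to $b'$. If
$b=b'$, both ramps have become level and the step is a closed curve, which is homologically
non-trivial because it runs once over $h$.

In both cases we have a staircase in $F'\times\R$ with fewer ramps. It defines the same
4-manifold, since all our isotopies preserve the vertical framing.
\end{proof}

We now turn to branched coverings. A properly embedded surface
$S\subset B^2\times\Int B^2$ is {\sl braided} if the projection $\pi(z,w)=z$ restricts to a
simple branched covering $S\to B^2$. It is {\sl positive} if near each of the ramification
points, called {\sl twist points}, it has equation $z=w^2$ in fiber preserving complex
coordinates compatible with the orientations.

Let $\Lambda\subset\Int B^2$ be the fiber of $S$ over a base point. Join the base point to
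the singular values by paths which are otherwise disjoint, numbered counterclockwise. Along
the $i$-th path two points of the fiber collide. The short segment between them, carried
back to the base point, is an arc $\alpha_i$ which meets $\Lambda$ just in its ends. We call
$\alpha_1,\dots,\alpha_m$ the {\sl arcs} of $S$. The braid monodromy of a positive $S$
consists of the right-handed half twists along them, and the following facts are standard
(see \cite{R2}, \cite{Ka}, \cite{APZ}).

\begin{enumerate}
\item[(B1)] For $S$ positive, $\Lambda$ and the isotopy classes of $\alpha_1,\dots,\alpha_m$
determine the pair $(B^2\times B^2,S)$ up to orientation preserving diffeomorphisms.
\item[(B2)] The group $\pi_1(B^2\times B^2-S)$ is obtained from $\pi_1(B^2-\Lambda)$ by
identifying, for each $i$, the two meridians at the ends of $\alpha_i$, joined along
$\alpha_i$.
\end{enumerate}

\begin{theorem}[Rudolph]\label{rud}
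Let $\Lambda\subset\Int B^2$ be finite and let $\alpha_1,\dots,\alpha_m\subset\Int B^2$ be
arcs meeting $\Lambda$ just in their ends. Then, for some $R>1$, there is a non-singular
complex curve $C$ in $\{|z|<R\}\times\C$, which is a finite covering of $\{|z|<R\}$,
unbranched for $|z|\geq1$, and whose part over $B^2$ is a positive braided surface with
these arcs.
\end{theorem}

\begin{proof}
Let $T\subset\C$ consist of $m$ segments issuing from $0$, numbered counterclockwise, and
of disjoint small closed disks $D_i$, with centers $z_i$, touching them at their ends. We
define a continuous map $\varphi$ from $T$ to the space $\C^n$ of monic polynomials in $w$
of degree $n=\#\Lambda$. The roots of $\varphi(0)$ are the points of $\Lambda$. Along the
$i$-th segment, the two ends of $\alpha_i$ move along $\alpha_i$ until they are close to an
interior point $w_i$, near which we take $\alpha_i$ straight. On $D_i$ they continue as the
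roots of $(w-w_i)^2-\kappa_i(z-z_i)$, for a suitable small $\kappa_i\neq0$. The other roots
stay fixed. Then $\varphi$ is holomorphic on $\Int T$, and its discriminant vanishes only
at the points $z_i$, to first order.

As $\C-T$ is connected, Mergelyan's theorem \cite[20.5]{Ru} gives a polynomial map
$\psi:\C\to\C^n$ uniformly close to $\varphi$ on $T$, with $\psi(0)=\varphi(0)$. By
Rouch\'e's theorem, the discriminant of $\psi$ has one simple zero in each $D_i$ and no
other zeros on $T$. Near the corresponding double root, the curve $\psi(z)(w)=0$ has the
form $(w-a(z))^2=b(z)$, where $b$ has a simple zero. So it is non-singular, with a positive
twist point. By closeness to $\varphi$, its arcs are still the $\alpha_i$.

Choose a thin simply connected neighborhood $U$ of $T$, over which the discriminant has no
further zeros and the roots stay in $\Int B^2$. By the Riemann mapping theorem we can
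identify $U$ with a disk $\{|z|<R\}$ in such a way that $T\subset\Int B^2$. The part of the
curve over $U$ is the required $C$.
\end{proof}

Let $q:F\to B^2$ be a simple branched covering, and let $\alpha\subset\Int B^2$ be an arc
which meets the branch set just in its ends. If $q^{-1}(\alpha)$ contains a circle, we call
this circle the {\sl closed lift} of $\alpha$. In this case the two meridians at the ends
of $\alpha$, joined along $\alpha$, have the same monodromy.

A {\sl chain} is a sequence of simple closed curves in which consecutive curves cross once
and the others are disjoint. Suppose that $F$ has genus $g\geq2$ and connected boundary.
Humphries' theorem (\cite{Hu}, \cite[corollary 4.16]{FM}) says that $\Map(F,\Bd F)$ is
generated by the twists along $c_0,\dots,c_{2g}$, where $c_1,\dots,c_{2g}$ is a chain and
$c_0$ is a boundary component of a regular neighborhood of $c_1\cup c_2\cup c_3$.

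\begin{proposition}\label{three}
If $F$ has genus $g\geq2$ and connected boundary, there is a simple 3-fold covering
$q:F\to B^2$ such that every non-separating simple closed curve in $F$ is isotopic to a
closed lift.
\end{proposition}

\begin{proof}
Take three copies of the disk $|w|\leq2g$, as sheets $0,1,2$. Glue the sheets $0$ and $1$
crosswise along the cuts $[-2g,-3]$ and $[-2,-1]$, and the sheets $0$ and $2$ along the cuts
$[1,2],[3,4],\dots,[2g-1,2g]$. The resulting surface has connected boundary and Euler
characteristic $3-(2g+2)$, so we may identify it with $F$.

Let $c_0,c_1,c_2$ be the closed lifts of $[1,2]$, $[-2,-1]$, $[-3,-2]$. Let $c_3$ be the
circle $|w|=5/2$ in the sheet $0$, and let $c_j$ be the closed lift of $[j-2,j-1]$ for
$4\leq j\leq2g$. Then $c_1,\dots,c_{2g}$ is a chain. The part $|w|\leq5/2$ of the sheet $0$
is a pair of pants bounded by $c_0,c_1,c_3$, which $c_2$ crosses in one arc from $c_1$ to
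$c_3$. Hence, up to isotopy, $c_0,\dots,c_{2g}$ are Humphries' curves.

The curve $c_3$ is also isotopic to a closed lift. Indeed, let $\alpha$ be the upper
semicircle from $-2$ to $5/2$ followed by the lower semicircle from $5/2$ to $-1$. Its
copies in the sheets $0$ and $1$ form a closed lift. In the sheet $1$, the disk bounded by
$\alpha\cup[-2,-1]$ gives an isotopy from $\alpha$ to the upper lip of the cut $[-2,-1]$,
which is the lower lip of that cut in the sheet $0$. The curve so obtained lies in the pair
of pants and surrounds both cuts, so it is isotopic to $c_3$.

Finally, suppose that $\gamma$ is the closed lift of an arc. The preimage of a disk
neighborhood of this arc consists of an annulus around $\gamma$ and a disk. So the half
twist $\sigma$ along the arc lifts to a diffeomorphism isotopic to $\tau_\gamma$. If
$\delta$ is the closed lift of $\beta$, it follows that $\tau_\gamma^{\pm1}(\delta)$ is
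isotopic to the closed lift of $\sigma^{\pm1}(\beta)$. The set of isotopy classes of closed
lifts is therefore invariant under Humphries' generators. It contains $c_1$, and
$\Map(F,\Bd F)$ is transitive on non-separating curves.
\end{proof}

\begin{proposition}\label{cover}
The total space $X$ of a positive allowable Lefschetz fibration over $B^2$ with bounded
fiber is a simple 3-fold covering of $B^2\times B^2$ branched over a positive braided
surface.
\end{proposition}

\begin{proof}
By (L1) and lemma \ref{stab}, we can add bands to the fiber $F$ until it has connected
boundary and genus at least $2$. The vanishing cycles $\gamma_1,\dots,\gamma_m$ are then
non-separating, so we may take them to be the closed lifts of arcs
$\alpha_1,\dots,\alpha_m$ for the covering $q$ of proposition \ref{three}. Let $S$ be a
positive braided surface with these arcs and with $\Lambda$ the branch set of $q$ (theorem
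\ref{rud}). By (B2), $q$ extends to a simple 3-fold covering $p:X'\to B^2\times B^2$
branched over $S$.

The map $f=\pi\circ p$ is a submersion, except at the ramification point over each twist
point. There $S$ is $z=w^2$ and $X'$ is $u^2=z-w^2$, so that $f=u^2+w^2$. This is a positive
critical point. Its vanishing cycle, given by $u$ and $w$ real, is the closed lift of the
segment between the two colliding points. Thus $f$ has fiber $F$ and vanishing cycles
$\gamma_1,\dots,\gamma_m$, and $X'\cong X$ by (L1).
\end{proof}

\section{Stein surfaces}\label{stein}

A {\sl compact Stein surface} is a compact complex surface with boundary which carries a
strictly plurisubharmonic function having the boundary as its maximal, regular, level set.
An {\sl analytic branched covering} of the unit ball $B^4\subset\C^2$ is a compact complex
surface $X$ with a smooth map $p:X\to B^4$, transverse to $S^3$, such that
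$p^{-1}(S^3)=\Bd X$ and $p$ is holomorphic with finite fibers on $\Int X$.

Give $\R^3\subset S^3$ the contact form $dz-y\,dx$. A Legendrian curve is recovered from
its {\sl front}, that is its projection to the $(x,z)$-plane, by $y=dz/dx$. Its contact
framing is the one given by the transverse field $\partial_z$.

A handlebody in {\sl standard form} is obtained from $B^4$ as follows. Each 1-handle is
attached along two balls which rest from outside against the walls $x=0$ and $x=1$ of the
slab $0\leq x\leq1$, and which are identified by the reflection in $x=1/2$. Different pairs
of balls lie at different heights. The slab contains a Legendrian tangle with generic
front, parallel to the $x$-axis near the walls, whose ends are matched by the 1-handles.
The 2-handles are attached along the resulting link, with framing one less than the contact
framing. We need the following half of Eliashberg's characterization \cite{E}, in the form
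given in \cite[definition 2.1 and proposition 2.3]{G}.

\begin{theorem}[Eliashberg, Gompf]\label{eli}
Every connected compact Stein surface is orientation preserving diffeomorphic to a
handlebody in standard form.
\end{theorem}

\begin{theorem}[Loi, Piergallini]\label{main}
Let $X$ be a smooth, compact, connected, oriented 4-manifold with boundary. Up to
orientation preserving diffeomorphisms, each of these conditions implies the others:
\begin{enumerate}
\item[\rm(a)] $X$ is a Stein surface;
\item[\rm(b)] $X$ is an analytic branched covering of $B^4$;
\item[\rm(c)] $X$ covers $B^2\times B^2$ with a positive braided surface as branch set;
\item[\rm(d)] $X$ carries a positive allowable Lefschetz fibration over $B^2$ with bounded
fiber.
\end{enumerate}
When they hold, the coverings in {\rm(b)} and {\rm(c)} can be taken simple and 3-fold.
\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (a). A complex space with a finite holomorphic map to a Stein space is
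Stein \cite[chapter V, \S1]{GR}. So $\Int X$ carries a strictly plurisubharmonic function
$u\geq0$. By transversality, $|p|^2$ has no critical value in $[r,1]$ for some $r<1$, whence
$X\cong\{|p|^2\leq r\}$. For small $\varepsilon>0$, the subset
$\{|p|^2+\varepsilon u\leq r\}$ of this compact set is a regular sublevel set of the same
diffeomorphism type. It is a Stein surface, as $|p|^2+\varepsilon u$ is strictly
plurisubharmonic.

\smallskip
(c) $\Rightarrow$ (b). By theorem \ref{rud} and (B1), we may assume that the branch set is
the part over $B^2$ of a curve $C\subset\Omega=\{|z|<R\}\times\C$ as in that theorem. We may
also shrink $C$ by $(z,w)\mapsto(z,\varepsilon w)$, with $\varepsilon$ as small as we like.
Since $C$ is unbranched for $|z|\geq1$, the covering extends to a covering
$p:\widetilde X\to\Omega$ branched over $C$. In holomorphic coordinates $(u,v)$ in which $C$
is $v=0$, each local component of $p$ is a standard covering $(u,v)\mapsto(u,v^k)$. These
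charts make $\widetilde X$ a complex surface and $p$ a finite holomorphic map.

It remains to pass from the bidisk to the round ball. Take a smooth convex function
$\rho\geq0$ on $[0,\infty)$ which vanishes exactly on $[0,1/4]$ and has $\rho(1)=1$, and put
$$g_s=|z|^2+(1-s)\rho(|w|^2)+s|w|^2,\qquad 0\leq s\leq1.$$
Then $\{g_0\leq1\}$ is the bidisk with its corners rounded away from $C$, and
$\{g_1\leq1\}=B^4$. For small $\varepsilon$, the curve $C$ meets the regular level set
$\{g_s=1\}$ only near $|z|=1$. There it is a union of graphs of $C^1$-small functions of
$z$, so the intersection is transverse. Hence $1$ is a regular value of $g_s\circ p$ for
every $s$, and $X\cong\{g_0\circ p\leq1\}\cong p^{-1}(B^4)$. The new covering has the same
monodromy as the given one.

\smallskip
(d) $\Rightarrow$ (c). This is proposition \ref{cover}. With the previous implication, it
also gives the last assertion.

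\smallskip
(a) $\Rightarrow$ (d). Put $X$ in standard form, with $n\geq0$ 1-handles and attaching link
$K$. By proposition \ref{stair}, it is enough to turn $K$, framed by $\partial_z$, into a
staircase.

Fix a large $M$. We redraw the front from left to right, keeping all the strands horizontal
except for short {\sl jumps} of slope $\pm M$, which take place over disjoint intervals of
the $x$-axis. At a crossing, the upper strand jumps down past the lower one. At a left
cusp, a horizontal strand and a downward jump start from one point. At a right cusp, the
upper strand jumps down onto the end of the lower one. Some further jumps bring the strands
to their original heights before they reach $x=1$. The new front has the same sequence of
crossings and cusps as the old one. So, once smoothed, it represents a Legendrian isotopic
tangle.

The horizontal parts of this front lift to the plane $y=0$, its corners lift to segments
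parallel to the $y$-axis, and its jumps lift to the planes $y=\pm M$. Thus the tangle lies
in $Q\times\R$, where $Q=[0,1]\times[-M,M]$, and it is level except along the jumps, which
lie in $\Bd Q\times\R$. Since $dz=y\,dx$, the height decreases with decreasing $x$ on the
side $y=M$, and with increasing $x$ on the side $y=-M$. In both cases this is the positive
direction of $\Bd Q$. Hence the jumps satisfy condition (ii).

Regard $B^4$ as $Q\times B^2$, with $Q\times\R$ in its boundary. Choose disjoint intervals
$I_1,\dots,I_n\subset(-M,M)$, and form $F$ from $Q$ by joining $\{1\}\times I_k$ to
$\{0\}\times I_k$ with an untwisted band $h_k$, for each $k$. Slide the $k$-th pair of balls
parallel to the $y$-axis until it faces $I_k$, dragging the ends of the strands within
their levels. Then expand it to $\{0,1\}\times I_k\times B^2$. The $k$-th 1-handle becomes
$h_k\times B^2$, and the strands run over it at constant heights. The framing is still
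given by $\partial_z$, so $X\cong X(F,K)$.

The level pieces of $K$ between the jumps are properly embedded arcs in $F$. A component
without jumps is a level curve which runs once over one of the bands, so it is
homologically non-trivial. After a small perturbation all these pieces have different
heights, and $K$ is a staircase.
\end{proof}

\begin{remark}
The simplest example checks the signs. For the Legendrian unknot with $tb=-1$ we get a
staircase in $B^2\times\R$ with two steps and two ramps. One move turns it into two
parallel vanishing cycles on an annulus. The total space is the disk bundle over $S^2$ with
Euler number $-2=tb-1$, as it must be. Had the move required the framing $+1$ on $c$, we
would have found Euler number $0$.
\end{remark}

\begin{remark}
As in \cite{LP}, the converse of theorem \ref{eli} is never used, and it follows from the
proof. Like the original statement, theorem \ref{main} concerns only the oriented
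diffeomorphism type of $X$. For compatibility with a given contact or Stein structure, see
\cite{P} and \cite{GP}.
\end{remark}

\section{Stein fillability}\label{fil}

A closed 3-manifold is {\sl Stein fillable} if it is the oriented boundary of a compact
Stein surface. An open book with page $F$ is {\sl positive} if its monodromy is a product
of right-handed Dehn twists. By (L1) and (L2), the boundary of a positive Lefschetz
fibration over $B^2$ with fiber $F$ is the open book whose monodromy is the product of the
twists along the vanishing cycles.

\begin{theorem}[Loi, Piergallini]\label{open}
The connected Stein fillable 3-manifolds are exactly the positive open books.
\end{theorem}

\begin{proof}
One inclusion follows from the implication (a) $\Rightarrow$ (d) of theorem \ref{main}. For
the other, suppose that a twist $\tau_d$ in a positive monodromy has $d$ homologically
trivial. Then $d$ is the whole boundary of a subsurface of the page, of some genus $k$. If
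$k=0$, the twist can be dropped. Otherwise the chain relation \cite[proposition 4.12]{FM}
gives $\tau_d=(\tau_{c_1}\cdots\tau_{c_{2k}})^{4k+2}$, for a chain $c_1,\dots,c_{2k}$ in
the subsurface, and these curves are homologically non-trivial. So the open book bounds a
positive allowable Lefschetz fibration, which is a Stein surface by theorem \ref{main}.
\end{proof}

\end{document}
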